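\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
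\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\vartheta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hW}{\widehat{W}}

\title[Homological smoothness of quantized Coulomb branches]{On homological smoothness of quantized Coulomb branches of quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantized Coulomb branches of quiver gauge theories are nonabelian analogues of generalized Weyl algebras. For an arbitrary quiver and arbitrary dimension vectors and masses, such an algebra is shown to be homologically smooth if and only if it has finite global dimension. The masses for which this fails are determined. They are the solutions of finitely many explicit linear equations, read off from the one-dimensional torus orbits of the Higgs branch.
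\end{abstract}
\keywords{Coulomb branch, Generalized Weyl algebra, Homological smoothness, Global dimension}
\subjclass[2020]{Primary 16E10; Secondary 16G20, 16S38, 17B37}
\maketitle

\section{Introduction}

An algebra $A$ is homologically smooth if it has a finite resolution by finitely generated projective modules over $A^e=A\ot A^{\op}$. This forces finite global dimension, and for generalized Weyl algebras over small polynomial rings the two properties are governed by one Jacobian condition. Over $\CC[u]$, Bavula \cite{Ba} and Hodges \cite{Ho} found that the global dimension is infinite exactly when the defining polynomial has a repeated root, and Liu \cite{L1} proved smoothness in all other cases. In \cite{L2} Liu obtained the same dichotomy over a polynomial ring in two variables.

The generalized Weyl algebras over $\CC[u]$ defined by the shift $u\mapsto u-1$ are the rank one members of a much larger family. Braverman, Finkelberg and Nakajima \cite{BFN1} attach to a quiver, to dimension and framing vectors $\bv,\bw$, and to complex parameters $m$ called masses, an algebra $\cA_m$, the quantized Coulomb branch. The family includes the central quotients of $U(\mathfrak{gl}_n)$, spherical cyclotomic Cherednik algebras and truncated shifted Yangians. It is natural to ask what replaces the repeated root. The question matters in representation theory because, for quantized symplectic resolutions, finite global dimension is the condition that governs derived Beilinson--Bernstein localization \cite{MN1}, \cite{Lo}.

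Answers are known for enveloping algebras \cite{JS}, for abelian gauge groups \cite{VdB1}, and for cyclotomic Cherednik algebras \cite{BE}, \cite{DG}, \cite{Et}. The most general result known to us is due to Losev \cite{Lo}. He conjectures that the parameters of infinite global dimension for a conical symplectic resolution form a certain finite union of hyperplanes, and he proves this for quiver varieties of finite and affine type $A$. He also indicates that his methods should reach the affine Grassmannian slices of types $D$ and $E$ that have symplectic resolutions. A general Coulomb branch is not conical and has no such resolution.

We answer the question for every quiver, with loops and multiple arrows allowed. The answer is expressed through the Higgs branch $\fM$, that is, the affine Nakajima quiver variety of the same data. The torus $\TT=F\times\CC^\times$ acts on $\fM$, where $F$ is the flavor torus and $\CC^\times$ is the dilation. The masses are the elements of $\operatorname{Lie}F$. If $O\subset\fM$ is a one-dimensional $\TT$-orbit, the characters of $\TT$ that are trivial on its stabilizer have a unique generator $(\chi,d)$ with $d>0$. We call it the \emph{weight} of $O$. Only finitely many weights occur.

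\begin{theorem}\label{thm:main}
For any quiver, any $\bv,\bw$ and any masses $m$, the following are equivalent.
\begin{enumerate}
\item $\cA_m$ is homologically smooth.
\item $\cA_m$ has finite global dimension.
\item For the weight $(\chi,d)$ of every one-dimensional $\TT$-orbit in $\fM$,
\[
\chi(m)\notin\Bigl\{1-\frac d2,\ 2-\frac d2,\ \dots,\ \frac d2-1\Bigr\}.
\]
\end{enumerate}
\end{theorem}

We call $m$ \emph{resonant} if (3) fails. The theorem has the following consequences.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item If $F$ fixes a nonzero point of $\fM$, then every $\cA_m$ has infinite global dimension. Otherwise the masses of infinite global dimension form a finite union of affine hyperplanes.
\item If the Coulomb branch is conical and $m$ is not resonant, then $\cA_m$ is twisted Calabi--Yau of dimension $2\sum_iv_i$.
\end{enumerate}
\end{corollary}

Thus the singular masses have the shape predicted in \cite{Lo}, with no resolution assumed. We do not compare our hyperplanes with the ones defined there.

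In \S\ref{sec:prelim} we recall Webster's description of weight modules by extension algebras of sheaves \cite{We1}. In \S\ref{sec:reduction} we show that weight modules detect smoothness. The core of the proof is \S\ref{sec:local}, where the extension algebra is compared with a larger one obtained by perturbing the masses. The larger algebra is a weighted KLR algebra, a local form of Webster's extended category \cite{We2}, \cite{We3}, and the strategy of comparing the two follows Bezrukavnikov's treatment of symplectic reflection algebras \cite[Theorem 5.5]{Et}. There are two new steps. A computation of singular supports shows that the Higgs branch decides when the two algebras are Morita equivalent. Two identities for Cartan matrices then show that every resonance produces infinite global dimension. In \S\ref{sec:examples} we recover known cases and make the criterion explicit for truncated shifted Yangians of all simply laced types.

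\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$. Let $Q=(I,\Omega)$ be a finite quiver.

\subsection{Quantized Coulomb branches}\label{ss:coulomb}

Let $V=\bigoplus_iV_i$ have dimension vector $\bv$, and put
\[
G=\prod_{i\in I}GL(V_i),\qquad N=\bigoplus_{(a\colon i\to j)\in\Omega}\Hom(V_i,V_j)\oplus\bigoplus_{i\in I}V_i^{\oplus w_i}.
\]
The torus $F$ scales each arrow and each framing summand separately. The algebra $\cA_m$ is the quantized Coulomb branch of \cite{BFN1}, specialized at $\hbar=1$ and $m\in\operatorname{Lie}F$. As in \cite{BFN1}, loop rotation acts on $N$ with weight $1/2$. For $G=\CC^\times$ and $N=\CC^n$ this gives the generalized Weyl algebra over $\CC[u]$ with defining polynomial $\prod_k(u+m_k+\frac12)$.

\begin{lemma}\label{lem:noeth}
The algebra $\cA_m^e$ is noetherian.
\end{lemma}

\begin{proof}
By \cite[\S6]{BFN1}, before specialization the algebra is a graded free module over the polynomial ring in $\hbar$ and the masses. It has a homogeneous basis of classes $f[\mathcal R_\gamma]$, with $\gamma$ a dominant cocharacter and $f$ a polynomial. Such a class has degree $2\deg f+\Delta(\gamma)$, where $|\Delta(\gamma)|\le c\|\gamma\|_1$ for some integer $c$. The norm $\|\gamma\|_1$ is subadditive and monotone for the dominance order, so it defines a multiplicative filtration.

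Give $f[\mathcal R_\gamma]$ the filtration degree $2\deg f+\Delta(\gamma)+(c+1)\|\gamma\|_1$. This makes $\cA_m$ an $\mathbb N$-filtered algebra. Its associated graded algebra is a degeneration of the commutative algebra at $\hbar=0$, $m=0$. It is finitely generated by the proof of \cite[Proposition 6.8]{BFN1}, with the chambers used there subdivided by the coordinate hyperplanes. The lemma follows.
\end{proof}

Framings can be removed as in \cite{CB}. Add a vertex $\infty$ of dimension one, with $w_i$ arrows from $\infty$ to $i$. This does not change $\fM$ or $\TT$. The new gauge group is the product of $G$ and a torus $\CC^\times$ acting trivially, so $\cA_m$ is replaced by $\cA_m\ot D(\CC^\times)$, where $D(\CC^\times)$ is the ring of differential operators \cite[\S3(vii)]{BFN1}. If $\cA_m$ has finite global dimension, so does this skew Laurent extension of $\cA_m[u]$. If its enveloping algebra has finite weak global dimension, so does $\cA_m^e$. These are the only two implications we shall need, so \emph{until \S\ref{sec:examples} we assume $\bw=0$}.

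Put $r=\sum v_i$, let $W$ be the Weyl group of $G$, and identify the diagonal Cartan subalgebra with $\CC^r$. Let $S$ be its coordinate ring and let $\hW=\ZZ^r\rtimes W$. The Iwahori version $\cB_m$ of $\cA_m$ is a matrix algebra over $\cA_m$. It satisfies $S\subset\cB_m\subset\Frac(S)\rtimes\hW$, and it is free over $S$ on both sides \cite[\S\S2, 4]{We1}, \cite[\S3]{We2}. The family $\cB_m$ is defined over $\QQ$.

\subsection{The Higgs branch}

A point $z=(z_h)$ of $T^*N$ is a representation of the double quiver, whose arrows are $a$ and $a^*$ for $a\in\Omega$. The moment map is $\mu(z)=\sum_a(z_az_{a^*}-z_{a^*}z_a)$, and $\fM$ is the reduced variety $\mu^{-1}(0)/\!/G$. An element $(f,t)\in\TT$ multiplies $z_a$ by $f_at$ and $z_{a^*}$ by $f_a^{-1}t$.

Put $m_{a^*}=-m_a$. For a path $\omega$, let $|\omega|$ be its length and $m(\omega)$ the sum of the masses along it. The ring $\CC[\fM]$ is generated by traces of cycles. The trace of $\omega$ is a $\TT$-eigenfunction of weight $(\chi_\omega,|\omega|)$, where $\chi_\omega(m)=m(\omega)$. A cycle $\omega$ is \emph{active} on $z$ if $z_\omega$ is not nilpotent, that is, if some power of it has nonzero trace. The representation $z$ is nilpotent if and only if it maps to $0\in\fM$.

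We call $m$ \emph{integral} if all $m_a$ lie in $\frac12+\ZZ$. To any $m$ and $\lambda\in\CC^r$ we attach integral data $(Q_\lambda,\bv_\lambda,m_\lambda)$. Choose representatives $c\in\CC$ for $\CC/\ZZ$, and let $V_{i,c}\subset V_i$ be the sum of the eigenspaces of $\lambda$ with eigenvalue in $c+\ZZ$. These spaces are the vertices of $Q_\lambda$. An arrow $a\colon i\to j$ gives an arrow $(i,c)\to(j,c')$ of mass $c'-c+m_a$ whenever this number lies in $\frac12+\ZZ$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item The masses $m$ are resonant if and only if there are $0\ne y\in\fM$ and $s\in(-\frac12,\frac12)$ such that every eigenfunction not vanishing at $y$ has a weight $(\chi,d)$ with $\chi(m)=sd$ and $\chi(m)+\frac d2\in\ZZ$.
\item The masses $m$ are resonant if and only if some $m_\lambda$ is resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point of an orbit violating Theorem \ref{thm:main}(3) has the stated property. Conversely, the weights of the eigenfunctions not vanishing at $y$ span a nonzero pointed cone. An extremal ray gives a one-dimensional orbit $O$ in the closure of $\TT y$. The weight of $O$ is an integral combination of weights on this ray, so it satisfies both conditions.

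(2) A representation of the double of $Q_\lambda$ is also one of the double of $Q$. A cycle with nonzero trace on it has a closed lift with nonzero trace, of the same mass and length. By (1), resonance of $m_\lambda$ implies resonance of $m$.

Conversely, let $y$ be as in (1) and let $z$ be a semisimple representation over $y$. The element $\tau=(e^{2\pi im},-1)\in\TT$ fixes $y$, so some $(g,\tau)\in G\times\TT$ fixes $z$. By the Jordan decomposition in the stabilizer of $z$ we may assume $g=e^{2\pi i\lambda}$. Then $z$ is a representation of the double of $Q_\lambda$. Its active cycles project to active cycles of the same mass and length, so $m_\lambda$ is resonant.
\end{proof}

Let $\vt\in\RR^\Omega$ be real masses and let $\gamma\in\RR^r$. The matrix entry of $z_h$ in position $(k,l)$ is given the \emph{degree} $\gamma_k-\gamma_l+\vt_h$. We say that $z$ has \emph{$\vt$-slack at least $s$} if, for some $\gamma$, all nonzero entries of some $G$-conjugate of $z$ have degree at least $s$.

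\begin{lemma}\label{lem:slack}
A representation $z$ has $\vt$-slack at least $s$ if and only if $\vt(\omega)\ge s|\omega|$ for all active cycles $\omega$. If $\vt$ is integral and $s=\frac12$, one can take $\gamma\in\ZZ^r$.
\end{lemma}

\begin{proof}
Put $k_h=s-\vt_h$ and extend $k$ additively to paths. The slack condition asks for a finite decreasing real filtration of $V$ with $z_hV^{\ge c}\subset V^{\ge c+k_h}$. Such a filtration makes every cycle with $k(\omega)>0$ nilpotent.

For the converse, first let $z$ be simple. By Burnside's theorem, finitely many $z_\eta$ span $\operatorname{End}V$. If $z_\omega\ne0$, then one of the products $z_\eta z_\omega$ has nonzero trace, so $k(\omega)\le-k(\eta)$. Hence $k$ is bounded above on the paths that act nontrivially. The filtration $V^{\ge c}=\sum_{k(\omega)\ge c}z_\omega V$, made left continuous, has the required property. In general, choose filtrations on a subrepresentation and on the quotient, split $V$ as a graded vector space, and raise the first filtration by a large constant. For the last assertion the $k_h$ are integers, and we replace $\gamma$ by its integer part.
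\end{proof}

\subsection{Extension algebras}

Let $m$ be integral and $\gamma\in\ZZ^r$, so that no entry has degree zero for the masses $m$. Let $N_\gamma\subset N$ be spanned by the entries of positive degree, and let $P_\gamma$ be the stabilizer of the filtration of $V$ defined by $\gamma$. Let $\cF_\gamma$ be the direct image of the constant perverse sheaf under $G\times^{P_\gamma}N_\gamma\to N$. It is a semisimple equivariant complex, and only finitely many such complexes occur. Taking each of them once, put
\[
R(Q,\bv,m)=\Ext^*_G\Bigl(\bigoplus\cF_\gamma,\bigoplus\cF_\gamma\Bigr).
\]
This algebra is finite over $H_G^*(\mathrm{pt})$. It is Morita equivalent to a nonnegatively graded algebra with semisimple part of degree zero. So it has finite global dimension if and only if its graded simple modules have finite projective dimension. The same applies to the other extension algebras below.

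For an algebra $B\supset S$, let $\cW(B)$ be the category of $B$-modules that are locally finite over $S$. For $B\subset\Frac(S)\rtimes\hW$ it is the category of discrete modules over the category with objects $\lambda\in\CC^r$ and morphism spaces $\varprojlim_nB/(\mathfrak m_{\lambda'}^nB+B\mathfrak m_\lambda^n)$ \cite{DFO}.

\begin{theorem}[{Webster \cite[\S4]{We1}}]\label{thm:webster}
For $B=\cB_m$, there are no nonzero morphisms between distinct $\hW$-orbits. The full subcategory on $\hW\lambda$ is Morita equivalent to the completion of $R_\lambda:=R(Q_\lambda,\bv_\lambda,m_\lambda)$ at $H^{>0}_{G_\lambda}(\mathrm{pt})$, where $G_\lambda$ is the gauge group of $(Q_\lambda,\bv_\lambda)$.
\end{theorem}

Sign conventions may replace $(\lambda,m)$ by $(-\lambda,-m)$ here, which does not affect resonance.

\section{Reduction to extension algebras}\label{sec:reduction}

In this section we deduce Theorem \ref{thm:main} from the following statement, which is proved in \S\ref{sec:local}.

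\begin{theorem}\label{thm:local}
Let $m$ be integral.
\begin{enumerate}
\item If $m$ is not resonant, then $R(Q,\bv,m)$ has finite global dimension.
\item If $m$ is resonant, then $R(Q,\bv',m)$ has infinite global dimension for some $\bv'\le\bv$.
\end{enumerate}
\end{theorem}

\subsection{Weight modules detect finite global dimension}

\begin{proposition}\label{prop:weight}
Let $S\subset B\subset\Frac(S)\rtimes\hW$ be an algebra that is free over $S$ on both sides.
\begin{enumerate}
\item We have $\gldim\cW(B)\le\gldim B$. If $\gldim\cW(B)\le g$, then every object of $\cW(B)$ has projective dimension at most $g+r$ over $B$.
\item Suppose that $\gldim\cW(B\ot K)\le g$ whenever $K$ is the algebraic closure of a finitely generated extension of $\CC$. Then $B$ has weak global dimension at most $g+2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\ot S$ act on $B$ by left and right multiplication. An element $b=\sum_{w\in\Sigma}b_ww$ satisfies
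\begin{equation}\label{eq:HC}
\prod_{w\in\Sigma}\bigl(w(f_w)\ot1-1\ot f_w\bigr)\cdot b=0\qquad\text{for all }f_w\in S.
\end{equation}
Hence, in any $B$-module $X$, the elements whose support over $S$ has dimension at most $j$ form a submodule $\Gamma_jX$. Let $E^\bullet$ be an injective resolution of $X$. By freeness it is also an injective resolution over $S$. So the cohomology of $\Gamma_jE^\bullet/\Gamma_{j-1}E^\bullet$ is the local cohomology $\bigoplus_{\dim\fp=j}H^i_\fp(X)_\fp$, which vanishes for $i>r$.

(1) The complex $\Gamma_0E^\bullet$ consists of injective objects of $\cW(B)$, and it resolves $X$ if $X\in\cW(B)$. For $M\in\cW(B)$ we have $\Hom_B(M,E^\bullet)=\Hom_B(M,\Gamma_0E^\bullet)$. Both assertions follow.

(2) By the first paragraph, it suffices to bound the flat dimension of a $B$-module of the form $X=\bigoplus_{\dim\fq=j}X_\fq$, where $X_\fq$ is a $\fq$-torsion $S_\fq$-module. Let $W_\fq\subset\hW$ be the inertia group of $\fq$. It is finite, and $S^{W_\fq}\to S/\fq$ is onto. For a coset $\xi=wW_\fq$, call a linear map $\phi\colon X_\fq\to X_{w\fq}$ \emph{$\xi$-linear} if $\phi f=w(f)\phi$ for all $f\in S^{W_\fq}$.

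We claim that each component $X_\fq\to X_{\fq'}$ of the action of $b\in B$ is uniquely a finite sum of $\xi$-linear maps $b_\xi$ with $\xi\fq=\fq'$. Let $J_\xi\subset S_{\fq'}\ot S^{W_\fq}$ be generated by the elements $w(f)\ot1-1\ot f$. As in \eqref{eq:HC}, the component is killed by a product of ideals $J_\xi$ for finitely many distinct cosets. If $w\fq\ne\fq'$, prime avoidance and a norm give an $f\in\fq\cap S^{W_\fq}$ with $w(f)\notin\fq'$. Then $w(f)\ot1-1\ot f$ acts injectively on $\Hom_\CC(X_\fq,X_{\fq'})$, so this factor can be dropped. Distinct cosets with $\xi\fq=\fq'$ induce distinct maps of residue fields, so their ideals are comaximal. This proves the claim. By uniqueness, the decomposition is compatible with products in $B$.

We may now assume that the primes $\fq$ form a single orbit $\hW\fp$. Put
\[
\widetilde X=\bigoplus_{wW_\fp\in\hW/W_\fp}X_{w\fp},
\]
and let $b$ act from the summand $wW_\fp$ to the summand $w'wW_\fp$ by $b_{w'W_{w\fp}}$. This makes $\widetilde X$ a $B$-module. The group $\Xi=\operatorname{Stab}(\fp)/W_\fp$ permutes the summands freely from the right. This action commutes with $B$, and its coinvariants are $X$. Since $\Xi$ is virtually abelian of rank at most $r$, the trivial $\CC\Xi$-module has a projective resolution of length at most $r$. Hence $X$ has a resolution of length at most $r$ by summands of direct sums of copies of $\widetilde X$.

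Finally, choose a coefficient field $K_0\supset\CC$ in the completion of $S^{W_\fp}$ at the prime below $\fp$. Let it act on the summand $wW_\fp$ through $w$. This action commutes with $B$, and $\widetilde X$ is locally finite over $S\ot K_0$. If $K$ is the algebraic closure of $K_0$, then $\widetilde X\ot_{K_0}K$ lies in $\cW(B\ot K)$. By (1), applied over $K$, it has flat dimension at most $g+r$ over $B\ot K$, hence also over $B$. The same bound holds for its summand $\widetilde X$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) holds for every algebra. By the Artin--Rees lemma, Ext groups between discrete modules over the completion of $R_\lambda$ agree with Ext groups over $R_\lambda$. So the corresponding block of $\cW(\cB_m)$ has finite global dimension if and only if $R_\lambda$ has.

(2)$\Rightarrow$(3). By Proposition \ref{prop:weight}(1) and Theorem \ref{thm:webster}, every $R_\lambda$ has finite global dimension. Given $\bv'\le\bv_\lambda$, replace the coordinates of $\lambda$ outside $\bv'$ by generic numbers. The resulting $R_{\lambda'}$ is the tensor product of $R(Q_\lambda,\bv',m_\lambda)$ with a polynomial ring. So all these algebras have finite global dimension too. By Theorem \ref{thm:local}(2), no $m_\lambda$ is resonant. Now apply Lemma \ref{lem:res}.

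(3)$\Rightarrow$(1). By Lemma \ref{lem:res} and Theorem \ref{thm:local}(1), every $R_\lambda$ has finite global dimension. So does every $R_\lambda\ot R_{\lambda'}^{\op}$, since its graded simple modules are tensor products of graded simple modules. The algebra $B=\cB_m\ot\cB_m^{\op}$ satisfies the hypotheses of Proposition \ref{prop:weight} for $S\ot S$ and $\hW\times\hW$. By Theorem \ref{thm:webster}, the blocks of $\cW(B)$ are described by the algebras $R_\lambda\ot R_{\lambda'}^{\op}$. For fixed $Q$ and $\bv$, only finitely many of these occur as $\lambda,\lambda'$ and $m$ vary. Hence $\gldim\cW(B)\le g$ for some $g$ that is the same for all nonresonant $m$.

A field $K$ as in Proposition \ref{prop:weight}(2) is abstractly isomorphic to $\CC$. Under such an isomorphism $\cB_m\ot K$ becomes $\cB_{m'}$, where $m'$ is the image of $m$ under a field embedding $\CC\to\CC$. Resonance is defined by rational affine equations, so $m'$ is not resonant. Therefore $B$ has finite weak global dimension, and so has $\cA_m^e$. By Lemma \ref{lem:noeth}, $\cA_m$ is homologically smooth.
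\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) A weight with $\chi=0$ occurs exactly when $F$ fixes a nonzero point. In that case $d$ is even, because cycles with $\chi_\omega=0$ have even length, and so every $m$ is resonant. A weight with $\chi\ne0$ contributes $d-1$ hyperplanes.

(2) Here we work with the original framed data. The algebra $\cA_m$ has a filtration whose associated graded algebra is the coordinate ring of the Coulomb branch. This ring is connected graded by hypothesis, and Gorenstein of dimension $2\sum v_i$ by \cite{Be}. By \cite[Proposition 6.18]{YZ}, the rigid dualizing complex of $\cA_m$ is a twist of $\cA_m[2\sum v_i]$ by an automorphism. Its inverse is $\mathrm{RHom}_{\cA_m^e}(\cA_m,\cA_m^e)$ by \cite[Proposition 8.4]{VdB2}. Together with smoothness, this is the twisted Calabi--Yau property.
\end{proof}

\section{Global dimension of the extension algebras}\label{sec:local}

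Throughout this section $m$ is integral and $R=R(Q,\bv,m)$. We write $\eu$ for the Euler characteristic and $\eu_c$ for its compactly supported version.

\subsection{Construction of a larger algebra}

Choose $\varepsilon\in\RR^\Omega$ such that $|\varepsilon_a|<\frac12$ and the numbers $1$, $\varepsilon_a$ are linearly independent over $\QQ$. Put $\vt=m+\varepsilon$. Then $\vt(\omega)=0$ if and only if $\chi_\omega=0$.

Consider the following arrangement in $\RR^r$. It consists of the root hyperplanes of $G$, with multiplicity $n_H=-2$, and of the hyperplanes on which an entry of $N$ has degree zero for $\vt$, with multiplicity $n_H=1$. For chambers $C$ and $D$, let $\delta(C,D)$ be the sum of the $n_H$ over the hyperplanes separating them.

A chamber $C$ determines a Borel subgroup $B_C$ and the span $N_C$ of the entries of positive degree. Let $\cF_C$ be the direct image of the constant perverse sheaf under $X_C=G\times^{B_C}N_C\to N$. Put
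\[
R^+=\Ext_G^*\Bigl(\bigoplus_C\cF_C,\bigoplus_C\cF_C\Bigr),
\]
with idempotents $e_C$. Let $\cP$ be the set of simple perverse sheaves that occur, up to shift, in the $\cF_C$. The graded simple $R^+$-modules $M_L$ are indexed by $L\in\cP$, and $e_CM_L$ is the multiplicity space of $L$ in $\cF_C$ \cite[\S8.6]{CG}. The \emph{character} of a finite-dimensional module $M$ is the function $C\mapsto\dim e_CM$, and its \emph{support} is the union of the closed chambers on which this is nonzero.

Call $C$ a \emph{lattice chamber} if its closure contains a point $\gamma\in\ZZ^r$. Then $N_C=N_\gamma$, and $\cF_C$ is a sum of shifts of $\cF_\gamma$. Let $\cP^\ZZ\subset\cP$ consist of the sheaves occurring for lattice chambers. If $\cP^\ZZ=\cP$, then $R$ and $R^+$ are Morita equivalent.

Let $\sK$ be the $\QQ(q)$-vector space with basis $\cP$. Each $\cF_C$ has a class in $\sK$, with $q$ recording shifts. The involution $\bar q=q^{-1}$ extends to $\sK$ by fixing $\cP$, and it fixes $\cF_C$ by the relative hard Lefschetz theorem. Define a bilinear form by
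\[
(L,L')=\sum_j\dim\Ext^j_G(L,L')\,q^j\in\delta_{LL'}+q\ZZ[[q]].
\]
The variety $X_C\times_NX_D$ is partitioned into vector bundles with fibers $N_C\cap N_{wD}$ over the $G$-orbits of pairs of flags. Hence $\Ext^*_G(\cF_C,\cF_D)$ is free over $H^*_G(\mathrm{pt})$, and
\begin{equation}\label{eq:gram}
(\cF_C,\cF_D)=(1-q^2)^{-r}\sum_{w\in W}q^{\delta(C,wD)}.
\end{equation}
The same partition shows that the direct images of the unshifted constant sheaves have only even Ext groups. In particular, each $L$ occurs in these direct images with shifts of a single parity.

Fix $p\in\RR^r$. Let $G^p$ be its centralizer, $W^p$ its stabilizer in $W$, and $N^p$ the span of the entries of degree zero at $p$. Then $N^p$ is the representation space of a quiver $Q^p$ whose vertices are the eigenspaces of $p$ in the $V_i$. This quiver has no oriented cycles, by the choice of $\varepsilon$. Repeating the construction above with the hyperplanes through $p$ gives \emph{local chambers} $D$ and objects $X^p_D$, $\cF^p_D$, $R^p$, $\cP^p$, $\sK^p$. The $\cF^p_D$ are Lusztig's sheaves for $Q^p$. We use two known facts about them.
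\begin{itemize}
\item[(L1)] The $\cF^p_D$ span the same $\QQ$-subspace of the Grothendieck group as $\cP^p$. The variety of nilpotent points of $\mu^{-1}(0)\subset T^*N^p$ has pure dimension $\dim N^p$ \cite{Lu1}, \cite{Lu2}.
\item[(L2)] The characteristic cycles of the sheaves in $\cP^p$ form a basis of the span of the irreducible components of this nilpotent variety \cite{He}.
\end{itemize}
Recall also that the characteristic cycle of a complex $L$ and the function $x\mapsto\eu(L_x)$ determine each other \cite[\S9.7]{KS}.

Write $[D]$ for the local chamber containing a chamber $D$. Let $e_p$ be the sum of the $e_C$ with $p\in\overline C$. The map $C\mapsto[C]$ is a bijection from these chambers to the local chambers.

\begin{lemma}\label{lem:ind}
There is a unital graded homomorphism $R^p\to e_pR^+e_p$ such that the functor $\Ind=R^+e_p\ot_{R^p}-$ is exact and
\begin{equation}\label{eq:ind}
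\dim e_D\Ind M=\sum_{w\in W^p\backslash W}\dim e_{[wD]}M.
\end{equation}
\end{lemma}

\begin{proof}
This is the argument of Lusztig's restriction formula \cite{Lu1}. Let $P$ be the parabolic subgroup of $p$, and let $N^{\ge0}$ be spanned by the entries of nonnegative degree at $p$. Consider the maps
\[
N^p/G^p\xleftarrow{\ \pr\ }N^{\ge0}/P\xrightarrow{\ \iota\ }N/G.
\]
For $p\in\overline C$, the functor $\iota_*\pr^*$ sends $\cF^p_{[C]}$ to $\cF_C$, up to a shift independent of $C$. This gives the homomorphism.

By adjunction, $e_DR^+e_p$ is a shift of $\Ext^*(\bigoplus\cF^p_{[C]},\pr_*\iota^!\cF_D)$. Partition $X_D\times_NN^{\ge0}$ according to the $P$-orbits on the flag variety. The piece indexed by $w\in W^p\backslash W$ is $P\times^{P\cap B_{wD}}(N_{wD}\cap N^{\ge0})$, which is a bundle of affine spaces over $X^p_{[wD]}$. So $\pr_*\iota^!\cF_D$ is an iterated extension of shifts of the $\cF^p_{[wD]}$. By evenness the resulting long exact sequences of Ext groups break up. Hence $e_DR^+e_p$ is an iterated extension, and so a direct sum, of shifts of the projective modules $e_{[wD]}R^p$.
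\end{proof}

Let $\theta\in\RR^r$ be $W^p$-invariant. Call an $R^p$-module \emph{$\theta$-semistable} if its support lies in the half-space $\{y:\langle\theta,y-p\rangle\ge0\}$, for the standard inner product.

\begin{lemma}\label{lem:ss}
Suppose that $\langle\theta,wp-p\rangle<0$ whenever $wp\ne p$. If $M$ is a $\theta$-semistable graded simple $R^p$-module, then $e_p\Ind M\cong M$ and
\[
\Ext^*_{R^+}(\Ind M,\Ind M)\cong\Ext^*_{R^p}(M,M).
\]
\end{lemma}

\begin{proof}
If $p\in\overline D$, then $wp$ lies in the closure of $[wD]$. So only the trivial coset contributes to \eqref{eq:ind}, and $\dim e_p\Ind M=\dim M$. The natural map $M\to e_p\Ind M$ is nonzero because its image generates $\Ind M$. It is therefore bijective. The second assertion follows by adjunction, since $\Ind$ is exact and preserves projectives.
\end{proof}

The next proof orders simple modules by distance from the origin, in the manner of the Kempf--Hesselink stratification.

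\begin{proposition}\label{prop:strat}
\begin{enumerate}
\item If every $R^p$ has finite global dimension, then so has $R^+$.
\item The characters of the $M_L$ are linearly independent. In particular, the $\cF_C$ span $\sK$.
\item The characteristic cycles of the sheaves in $\cP$ are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be a point of minimal norm $\rho(L)$ in the support of $M_L$. Let $M\subset e_pM_L$ be a graded simple $R^p$-submodule. By convexity of the chambers, $M$ is $p$-semistable, so Lemma \ref{lem:ss} applies with $\theta=p$. Thus $M_L$ is a quotient of $\Ind M$, we have $e_pM_L=M$, and $e_p$ kills all other composition factors of $\Ind M$. In particular, $p$ and $M$ determine $L$. By \eqref{eq:ind}, the support of $\Ind M$ meets the closed ball of radius $\rho(L)$ only in $Wp$. Supports are $W$-invariant, so the other composition factors $M_{L'}$ have $\rho(L')>\rho(L)$.

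(1) The module $\Ind M$ has finite projective dimension. Use descending induction on $\rho(L)$.

(2) Given a linear relation, take $L$ occurring in it with $\rho(L)$ minimal. Restrict the relation to the chambers whose closure contains $p$. The result is a nontrivial relation among characters of distinct simple $R^p$-modules, contrary to (L1).

(3) For $x\in N$, let $f_x(D)$ be the Euler characteristic of the fiber of $X_D\to N$ over $x$. For $x\in N^p$, define $f^p_x$ in the same way using the $X^p_D$. Each $f^p_x$ is a combination of the characters of the simple $R^p$-modules, with coefficients $\pm\eu(L_x)$ and signs depending only on $L\in\cP^p$. By (L2), the $f_x^p$ therefore span the space of all characters of $R^p$-modules.

For $x\in N^p$, the torus generated by $(p,\vt)$ in $G\times F$ fixes $x$ and acts on the fiber over $x$. Passing to fixed points gives $f_x(D)=\sum_{w\in W^p\backslash W}f^p_x([wD])$. Comparing with \eqref{eq:ind}, we see that the span of the $f_x$ contains the characters of all induced modules. By triangularity it contains those of all the $M_L$, so it has dimension $|\cP|$ by (2). Hence the functions $x\mapsto\eu(L_x)$, for $L\in\cP$, are linearly independent.
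\end{proof}

\subsection{Singular supports}

Let $\Lambda\subset\mu^{-1}(0)$ be the set of points of $m$-slack at least $\frac12$, and put $k_h=\frac12-m_h\in\ZZ$. By Lemma \ref{lem:slack}, $z\in\mu^{-1}(0)$ lies in $\Lambda$ if and only if it has a \emph{compatible filtration}, that is, a finite $\ZZ$-filtration with $z_hV^{\ge n}\subset V^{\ge n+k_h}$. The \emph{canonical filtration}
\[
V^{\ge n}=\sum_{k(\omega)\ge n}z_\omega V
\]
of $z\in\Lambda$ is compatible. It is contained in every compatible filtration with $V^{\ge0}=V$. Let $\gamma(z)\in\ZZ_{\ge0}^r/W$ be its type, and let $\cT$ be the set of types that arise. Put $Z_\gamma=\{z\in\Lambda:\gamma(z)=\gamma\}$, and write $|\gamma|$ for the sum of the coordinates of $\gamma$.

\begin{lemma}\label{lem:SS}
For $\gamma\in\cT$ we have $Z_\gamma\subset\Ss(\cF_\gamma)$, and $\Ss(\cF_\gamma)\subset\Lambda$ for every $\gamma\in\ZZ^r$. If $Z_\gamma$ meets $\Ss(\cF_{\gamma'})$ for some $\gamma'\in\cT$ other than $\gamma$, then $|\gamma'|>|\gamma|$.
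\end{lemma}

\begin{proof}
Let $z=(x,\xi)\in T^*N$ and let $\pi\colon G\times^{P_\gamma}N_\gamma\to N$ be the projection. The function $\xi\circ\pi$ has critical points over $x$ only if $\mu(z)=0$. In that case they are the compatible filtrations of type $\gamma$. Since $\pi$ is proper, every point of $\Ss(\cF_\gamma)$ has such a filtration. The last two assertions follow from this and the minimality of the canonical filtration.

If $z\in Z_\gamma$, there is exactly one critical point $\tilde x$ over $x$. So the stalk at $x$ of the vanishing cycles of $\cF_\gamma$ along $\xi-\xi(x)$ is the vanishing cohomology of $\xi\circ\pi$ at $\tilde x$. Vanishing cohomology at a critical point is nonzero. This is clear for a constant function, and otherwise the monodromy of the Milnor fiber has Lefschetz number zero \cite{AC}. Hence $z\in\Ss(\cF_\gamma)$ by \cite[Proposition 8.6.3]{KS}.
\end{proof}

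\begin{lemma}\label{lem:irr}
Each $Z_\gamma$ is irreducible.
\end{lemma}

\begin{proof}
Grade $V=\bigoplus_{n\ge0}V_n$ by $\gamma$. Then $Z_\gamma=G\cdot Y$, where $Y$ consists of the points of $\Lambda$ whose canonical filtration is the one given by this grading. Write $z=\sum_{j\ge0}z^{(j)}$, where $z_h^{(j)}$ has degree $k_h+j$. The filtration is canonical if and only if $V_0$ generates $V$ under $z^{(0)}$. Let $Y_0$ be the variety of such $z^{(0)}$ with $\mu(z^{(0)})=0$.

Since $k_a+k_{a^*}=1$, the component of $\mu(z)$ in degree $1+j$, for $j\ge1$, is $d\mu_{z^{(0)}}(z^{(j)})$ plus terms involving only the $z^{(i)}$ with $i<j$. The cokernel of $d\mu_{z^{(0)}}$ in degree $1+j$ is dual to the space of endomorphisms of $z^{(0)}$ of degree $-1-j$. These kill $V_0$, so they vanish. Hence $Y$ is an iterated affine bundle over $Y_0$, and it remains to show that $Y_0$ is irreducible.

Let $\mathfrak N$ be the smooth Nakajima variety of triples $(z,\alpha,\beta)$ with framing space $U$ of the same dimension vector as $V_0$. Here $\alpha\colon U\to V$ and $\beta\colon V\to U$, and stability means that $\alpha(U)$ generates $V$. Let $\CC^\times$ act with weight $k_h$ on $z_h$, weight $0$ on $\alpha$ and weight $1$ on $\beta$. A fixed point determines a grading of $V$ for which $z_h$ has degree $k_h$, $\alpha(U)\subset V_0$, and $\beta$ is supported on $V_{-1}$.

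By Kirwan surjectivity \cite[\S1]{MN2}, $H^*_{\CC^\times}(\mathfrak N)$ is generated over $H^*_{\CC^\times}(\mathrm{pt})$ by Chern classes of tautological bundles. By the localization theorem these classes separate the connected components of the fixed locus. So distinct components give distinct types of grading. The fixed points of type $\gamma$ thus form a smooth connected variety, on which $\beta=0$. Over its open subset where $\alpha\colon U\to V_0$ is bijective, $Y_0\times\operatorname{Iso}(U,V_0)$ is a principal bundle for the connected centralizer of $\gamma$. Hence $Y_0$ is irreducible.
\end{proof}

\begin{proposition}\label{prop:micro}
\begin{enumerate}
\item The $\cF_C$ for lattice chambers $C$ span the same subspace $\sK^\ZZ\subset\sK$ as $\cP^\ZZ$.
\item We have $\cP^\ZZ=\cP$ if and only if every point of $\mu^{-1}(0)$ of positive $\vt$-slack lies in $\Lambda$.
\end{enumerate}
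\end{proposition}

\begin{proof}
Let $\cP'=\{L\in\cP:\Ss(L)\subset\Lambda\}$, so that $\cP^\ZZ\subset\cP'$. By Lemma \ref{lem:SS}, $\dim Z_\gamma\le\dim N$. By Lemma \ref{lem:irr}, every irreducible Lagrangian subvariety of $T^*N$ contained in $\Lambda$ is then the closure of some $Z_\gamma$. Proposition \ref{prop:strat}(3) gives $|\cP'|\le|\cT|$.

For $\gamma\in\cT$, choose a simple summand $L_\gamma$ of $\cF_\gamma$ whose singular support meets $Z_\gamma$. By Lemma \ref{lem:SS}, it occurs in another $\cF_{\gamma'}$ with $\gamma'\in\cT$ only if $|\gamma'|>|\gamma|$. So the $L_\gamma$ are distinct, and the $\cF_\gamma$ with $\gamma\in\cT$ are linearly independent. Thus $|\cT|\le|\cP^\ZZ|$. This proves (1), and also that $\cP'=\cP^\ZZ$.

All points of $\Ss(\cF_C)$ lie in $\mu^{-1}(0)$ and have positive $\vt$-slack, as in the proof of Lemma \ref{lem:SS}. For (2) it therefore suffices to show that each $z\in\mu^{-1}(0)$ of positive $\vt$-slack lies in some $\Ss(\cF_C)$. Take a large integer $n$, and define integral masses $m'_a=\lfloor n\vt_a\rfloor+\frac12$. Then $|m'_h-n\vt_h|<\frac12$, so $z$ has $m'$-slack at least $\frac12$. Lemma \ref{lem:SS}, applied to $m'$, places $z$ in the singular support of the sheaf attached to $m'$ and some $\gamma\in\ZZ^r$. The degree of each entry for $(m',\gamma)$ has the same sign as for $(\vt,\gamma/n)$. So this sheaf is a shifted summand of $\cF_C$ whenever $\gamma/n\in\overline C$.
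\end{proof}

\subsection{Proof of sufficiency}

The following lemma is a variant of a theorem of Kato \cite{Ka}.

\begin{lemma}\label{lem:kato}
If all points of $\mu^{-1}(0)\subset T^*N^p$ are nilpotent, then $R^p$ has finite global dimension.
\end{lemma}

\begin{proof}
The set $\mu^{-1}(0)$ is the union of the conormal bundles of the $G^p$-orbits. By (L1) it has dimension $\dim N^p$, so there are finitely many orbits. By (L2) their number is $|\cP^p|$. Stabilizers of quiver representations are connected. Hence $\cP^p$ contains every simple equivariant perverse sheaf, and $\mathcal L=\bigoplus_{L\in\cP^p}L$ generates $D^b_{G^p}(N^p)$.

The algebra $E=\Ext^*(\mathcal L,\mathcal L)$ is Morita equivalent to $R^p$. It is pure, by the partition used for \eqref{eq:gram}. Consequently the dg endomorphism algebra of $\mathcal L$ is formal; see \cite[\S4]{We3} and \cite[Appendix B]{PV}. So $\mathrm{RHom}(-,\mathcal L)$ sends every object of $D^b_{G^p}(N^p)$ to a perfect dg module over $E$ with zero differential.

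Apply this to the direct image with compact supports of the constant sheaf under the orbit map $G^p\to N^p$ of a point $x$. The cohomology of the resulting perfect module is the costalk of $\mathcal L$ at $x$, up to shift. It contains the simple module attached to the orbit of $x$ exactly once. Its other composition factors belong to orbits whose closure contains that orbit strictly.

A dg $E$-module with finite-dimensional cohomology is an iterated extension of the composition factors of its cohomology. Indeed, $E$ is nonnegatively graded with $E^0$ semisimple, so a minimal $A_\infty$-model is filtered by degree. By descending induction on orbits, every simple module is perfect as a dg module. The derived Hom between two simple dg modules is the total space of their graded Ext groups over $E$. These are therefore finite-dimensional, and the simple modules have finite projective dimension.
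\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)]
Let $m$ be nonresonant. Suppose that $z\in\mu^{-1}(0)\cap T^*N^p$ is not nilpotent. Each of its active cycles has $\vt(\omega)=0$, hence $m(\omega)=0$. This contradicts Lemma \ref{lem:res}(1) with $s=0$. So $R^+$ has finite global dimension by Lemma \ref{lem:kato} and Proposition \ref{prop:strat}(1). It remains to show that $\cP^\ZZ=\cP$ for small $\varepsilon$.

Fix finitely many traces generating $\CC[\fM]$, with weights $(\chi_j,d_j)$. Take $\varepsilon$ so small that $\chi_j(\vt)>0$ implies $\chi_j(m)\ge0$. Suppose that $z\in\mu^{-1}(0)$ has positive $\vt$-slack and does not lie in $\Lambda$. Let $s$ be the minimum of $\chi_j(m)/d_j$ over the generators not vanishing at $z$. Lemma \ref{lem:slack} gives $0\le s<\frac12$.

Take the limit of the image of $z$ in $\fM$ under a one-parameter subgroup of $\TT$ whose weights on eigenfunctions are proportional to $\chi(m)-sd$. This is a nonzero point $y$, and $\chi(m)=sd$ for all eigenfunctions not vanishing at $y$. Since $m$ is integral, this again contradicts Lemma \ref{lem:res}(1). Proposition \ref{prop:micro}(2) finishes the proof.
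\end{proof}

\subsection{Proof of necessity}

For a chamber $C$ and $u\in\RR^r$, let $uC$ be the chamber containing $c+tu$ for $c\in C$ and $t\gg0$. It depends only on the cone containing $u$ in the fan cut out by the linear parts of the hyperplanes. Integrals $\int\cdots du$ are taken with respect to $\eu_c$, so they are finite sums over cones. Recall that $\eu_c=(-1)^k$ for a nonempty relatively open convex cone of dimension $k$. Recall also that $\eu_c=0$ for a closed polyhedral cone that is not a linear subspace. The identities below are relatives of the Witt identities for arrangements \cite{AM}.

\begin{proposition}\label{prop:full}
If $R$ has finite global dimension, then $\cP^\ZZ=\cP$.
\end{proposition}

\begin{proof}
Let $C$ and $D$ be chambers. For a hyperplane $H$ separating them, let $1_H$ be the indicator function of the open half-space of directions pointing to the side of $D$. Then
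\[
q^{\delta(uC,D)-\delta(uC,C)}=\prod_{H\text{ separating}}\bigl(q^{n_H}+(q^{-n_H}-q^{n_H})1_H(u)\bigr).
\]
Any collection of these half-spaces contains the differences of points of $D$ and $C$, so its intersection has $\eu_c=(-1)^r$. Expanding the product and integrating over $\RR^r$ gives $(-1)^rq^{-\delta(C,D)}$. Combining this with \eqref{eq:gram}, we obtain
\[
\overline{(\cF_C,\cF_D)}=(\Theta_C,\cF_D),\qquad\text{where}\quad\Theta_C=q^{2r}\int_{\RR^r}q^{-\delta(uC,C)}\cF_{uC}\,du.
\]
The $\cF_D$ span $\sK$. Hence the form is symmetric, and $\overline{(\cF_C,\bar y)}=(\Theta_C,y)$ for all $y\in\sK$. If $C$ is a lattice chamber, so is every $uC$, because each cone of the fan contains an integral vector. By Proposition \ref{prop:micro}(1), \emph{the orthogonal complement of $\sK^\ZZ$ is stable under the bar involution}. So the orthogonal projection onto $\sK^\ZZ$ commutes with this involution.

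Suppose that $L\in\cP\setminus\cP^\ZZ$, and let $y=\sum_{L'\in\cP^\ZZ}y_{L'}L'$ be its projection. Then $\bar y=y$. The Gram matrix of $\cP$ is the identity modulo $q$, so $y_{L'}\in q\ZZ[[q]]$. The $R$-module $\Ext^*_G(L,\bigoplus\cF_\gamma)$ has a finite graded projective resolution, and the $y_{L'}$ are the alternating sums of the graded multiplicities in it. So they are polynomials. Being bar invariant and divisible by $q$, they vanish. Thus $\Ext^*_G(L,\cF_C)=0$ for every lattice chamber $C$.

On the other hand, \eqref{eq:gram} shows that $\Ext^*_G(\cF_D,\cF_C)$ has rank $|W|^2$ over $H_G^*(\mathrm{pt})$ for all $C$ and $D$. By Proposition \ref{prop:strat}(2), the $\cF_D$ still span at $q=1$. So the rank of $\Ext^*_G(L,\cF_C)$ does not depend on $C$. It is positive when $L$ occurs in $\cF_C$, which is a contradiction.
\end{proof}

The next lemma handles the resonances that no perturbation of the masses can remove. Let $\mathbf d$ be the dimension vector of $Q^p$, and put $\kappa=\dim G^p-\dim N^p$. Regard a $W^p$-invariant vector $\theta$ as a linear form on dimension vectors of $Q^p$. Call it \emph{generic} if $\theta(\mathbf d)=0$ and $\theta(\mathbf d')\ne0$ for all $0<\mathbf d'<\mathbf d$.

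\begin{lemma}\label{lem:rigid}
Suppose that $Q^p$ is connected, $\kappa\le0$, and $\theta$ is generic. Then $\Ext^*_{R^p}(M_L,M_L)$ is infinite-dimensional for every $L\in\cP^p$ such that $M_L$ is $\theta$-semistable.
\end{lemma}

\begin{proof}
Work with the local arrangement, translate $p$ to the origin, and drop the superscript $p$. The hyperplanes intersect in the line $\ell=\RR(1,\dots,1)$. By genericity, $\theta$ vanishes identically on no other intersection of hyperplanes. Call a chamber \emph{unstable} if it meets $\{\theta<0\}$, and let $\mathsf U\subset\sK$ be spanned by the $\cF_C$ with $C$ unstable. Put
\[
\Delta_C=-\int_{\theta\le0}q^{\delta(C,uC)}\cF_{uC}\,du.
\]
The line $\ell$ contributes $\cF_C$. Every other cone meeting $\{\theta\le0\}$ meets $\{\theta<0\}$. Hence $\Delta_C-\cF_C\in\mathsf U$.

We compute $(\Delta_C,\cF_D)$. Let $\mathcal N$ be the set of hyperplanes not separating $C$ and $D$. For $H\in\mathcal N$, let $H^-$ be the open side not containing $C$, and put $t_H=q^{2n_H}$. By \eqref{eq:gram},
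\begin{gather*}
(\Delta_C,\cF_D)=-(1-q^2)^{-r}\sum_{w\in W}q^{\delta(C,wD)}\Phi(C,wD),\\
\text{where}\quad\Phi(C,D)=\int_{\theta\le0}\ \prod_{H\in\mathcal N,\ u\in H^-}t_H\,du.
\end{gather*}
For $J\subset\mathcal N$, the open cone $U_J=\bigcap_{H\in J}H^-$ contains $-D$. Let $\mathcal J$ be the set of those $J$ for which $\theta<0$ on $U_J$. Then $\eu_c(U_J\cap\{\theta\le0\})$ is $(-1)^r$ for $J\in\mathcal J$, and zero otherwise. So
\[
\Phi(C,D)=(-1)^r\sum_{J\in\mathcal J}\prod_{H\in J}(t_H-1).
\]
If $D$ is unstable, then $\mathcal J$ is empty. Since $\theta$ is $W$-invariant, it follows that $\Delta_C$ is orthogonal to $\mathsf U$.

Next, the cone $(-\overline{U_J})\cap\{\theta\le0\}$ equals $\ell$ for $J\in\mathcal J$, by genericity. For other $J$ it is a closed cone that is not a subspace. Therefore
\[
\overline{\Phi(C,D)}\prod_{H\in\mathcal N}t_H=\int_{\theta\le0}\ \prod_{H\in\mathcal N,\ u\notin H^-}t_H\,du=-\sum_{J\in\mathcal J}\prod_{H\in J}(t_H-1).
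\]
The sum of all the $n_H$ is $r-\kappa$, so $\prod_{H\in\mathcal N}t_H=q^{2(r-\kappa-\delta(C,D))}$. Substituting, we find
\begin{equation}\label{eq:dual}
\overline{(\Delta_C,\cF_D)}=-q^{2\kappa}(\Delta_C,\cF_D).
\end{equation}

Let $L^\vee\in\sK$ be the element dual to $L$ with respect to the basis $\cP$. Then $(L^\vee,\cF_D)$ is the graded multiplicity of $L$ in $\cF_D$. It is bar invariant, and it is zero for unstable $D$. Write $L^\vee=\sum a_C\cF_C$. The difference $L^\vee-\sum a_C\Delta_C$ lies in $\mathsf U$ and is orthogonal to $\mathsf U$. The form is anisotropic, because its matrix is the identity modulo $q$. So $L^\vee=\sum a_C\Delta_C$.

Pair this equality with $\cF_D$, and apply the bar involution and \eqref{eq:dual}. This yields $L^\vee=-q^{2\kappa}\sum\bar a_C\Delta_C$. Now pair with $L^\vee$. For $\psi=(L^\vee,L^\vee)$ we get
\[
\psi(q)=-q^{2\kappa}\psi(q^{-1}).
\]
Here $\psi$ is a diagonal entry of the inverse Gram matrix. So it lies in $1+q\ZZ[[q]]$, and it is the alternating sum of the graded multiplicities of the projective cover of $M_L$ in the minimal resolution of $M_L$. If $\Ext^*(M_L,M_L)$ were finite-dimensional, $\psi$ would be a polynomial with constant term $1$. As $\kappa\le0$, the right-hand side would have constant term $0$ or $-1$. This is impossible.
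\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
Let $O$ be a one-dimensional orbit of weight $(\chi,d)$ with $|\chi(m)|<d/2$, and let $z\in\mu^{-1}(0)$ lie over a point of $O$. The weights of its active cycles are positive multiples of $(\chi,d)$.

\emph{Case $\chi\ne0$.} The transposition $z_h\mapsto z_{h^*}^{\mathsf T}$ preserves $\mu^{-1}(0)$ and replaces $\chi$ by $-\chi$. So we may assume $\chi(m)\ge0$. Choose $\varepsilon$ with $\chi(\varepsilon)>0$. By Lemma \ref{lem:slack}, $z$ has positive $\vt$-slack and does not lie in $\Lambda$. By Propositions \ref{prop:micro}(2) and \ref{prop:full}, $R$ has infinite global dimension.

\emph{Case $\chi=0$.} Consider the nonnilpotent representations with $\mu=0$ and dimension vector $\bv'\le\bv$ all of whose active cycles have $\chi_\omega=0$. Replace $z$ by one of smallest total dimension, and replace $\bv$ by $\bv'$. Then $z$ is simple. By Proposition \ref{prop:full}, it suffices to show that $R^+$ has infinite global dimension.

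By Lemma \ref{lem:slack}, we may assume that all nonzero entries of $z$ have nonnegative degree at some $p$. The part of degree zero has the same traces as $z$, so it is isomorphic to $z$. Thus we may regard $z$ as a simple nonnilpotent representation of the double of $Q^p$. In particular $Q^p$ is connected. At the simple point $z$, the quotient $\mu^{-1}(0)/\!/G^p$ has dimension $2-2\kappa$ \cite{CB}. This is positive because the dilation orbit is a curve, so $\kappa\le0$.

The vector $\mathbf d$ is indivisible. Otherwise $\mathbf d=k\mathbf d'$ with $k>1$, and the space $N'$ and group $G'$ attached to $\mathbf d'$ satisfy $\dim N'\ge\dim G'$. The zero fiber of their moment map then has dimension at least $2\dim N'-\dim G'+1>\dim N'$. By (L1) it has a nonnilpotent point, contrary to minimality. So generic vectors $\theta$ are dense among the $W^p$-invariant vectors with $\theta(\mathbf d)=0$. Choose one close to the projection of $p$ to $(1,\dots,1)^\perp$. It satisfies the hypothesis of Lemma \ref{lem:ss}.

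Being simple, $z$ is $\theta$-stable. The moduli space of $\theta$-semistable representations with $\mu=0$ is projective over the affine quotient \cite{Ki}. So the limit of $z$ under dilation is a nilpotent representation $z_0$ with $\theta(\dim U)\ge0$ for all subrepresentations $U$. By (L2), $z_0\in\Ss(L)$ for some $L\in\cP^p$.

Suppose that $L$ occurs in $\cF^p_D$, and let $y\in D$. Then $z_0$ has a filtration by subrepresentations $V^{\ge c}$ of type $y-p$, and
\[
\langle\theta,y-p\rangle=\int_{-\infty}^{\infty}\theta(\dim V^{\ge c})\,dc\ge0,
\]
where this is an ordinary integral. So $M_L$ is $\theta$-semistable. By Lemmas \ref{lem:ss} and \ref{lem:rigid}, the finite-dimensional $R^+$-module $\Ind M_L$ has an infinite-dimensional Ext algebra. Hence it has infinite projective dimension.
\end{proof}

\section{Examples}\label{sec:examples}

We now allow framings again.

\subsection{Generalized Weyl algebras}

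Let $G=\CC^\times$ and $N=\CC^n$. Then $\fM$ is the variety of nilpotent $n\times n$ matrices of rank at most one. Its one-dimensional orbits are those of the matrix units $E_{kl}$ with $k\ne l$, for which $\chi(m)=\pm(m_k-m_l)$ and $d=2$. So $\cA_m$ is homologically smooth if and only if the $m_k$ are distinct. This is the criterion of \cite{Ba}, \cite{Ho}, \cite{L1} for the shift automorphism.

\subsection{Spherical Cherednik algebras}

Take one vertex with a loop of mass $m$, with $v=n$ and $w=1$. Then $\cA_m$ is the spherical rational Cherednik algebra of the symmetric group $S_n$ \cite{KN}, and $\fM=\operatorname{Sym}^n\CC^2$. The one-dimensional orbits come from nonzero configurations on a coordinate axis. If such a configuration has rotational symmetry of order exactly $k$, then $\chi(m)=\pm km$ and $d=k$. So the global dimension is infinite if and only if $m+\frac12=a/k$ for integers $0<a<k\le n$. This agrees with \cite{BE} and \cite{DG}.

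\subsection{Truncated shifted Yangians}

Let $Q$ be a Dynkin quiver, with preprojective algebra $\Pi$ graded by path length. Since $Q$ is a tree, we may take the masses of its arrows to be zero. Number the framing summands, and let the $k$-th one have vertex $i_k$ and mass $m_k$. Then $\cA_m$ is a truncated shifted Yangian \cite[Appendix B]{BFN2}, \cite{Wk}. Write $\varpi_i$ and $\alpha_i$ for the fundamental weights and the simple roots.

\begin{corollary}\label{cor:ADE}
The algebra $\cA_m$ has infinite global dimension if and only if one of the following holds.
\begin{enumerate}
\item For some $k$ and some $0\ne\bv'\le\bv$, the weight $\varpi_{i_k}-\sum v'_i\alpha_i$ is dominant.
\item For some $k\ne l$ and $n\ge0$, we have $m_k-m_l\in\{-\frac n2,1-\frac n2,\dots,\frac n2\}$, and there is a graded $\Pi$-module of dimension at most $\bv$ with simple top at $i_k$ in degree $0$ and simple socle at $i_l$ in degree $n$.
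\end{enumerate}
Otherwise $\cA_m$ is homologically smooth.
\end{corollary}

\begin{proof}
Let $x_k\in V_{i_k}$ and $\xi_k\in V_{i_k}^*$ be the framing maps. Since $\Pi$ is finite-dimensional, a point of $\fM$ is given by a simple representation, of dimension at most $\bv$, involving the vertex $\infty$. It is determined by the numbers $\xi_lz_\omega x_k$. Their weights satisfy $\chi(m)=m_k-m_l$ and $d=|\omega|+2$.

The point is nonzero and fixed by $F$ exactly when some of these numbers are nonzero and all nonzero ones have $k=l$. In that case some $x_k$ generates a subrepresentation that gives a nonzero point of the quiver variety with the single framing $k$. Conversely, any such point is an $F$-fixed point of $\fM$. By \cite[\S\S3, 10]{Na}, such a point exists exactly in case (1).

On a one-dimensional orbit with $\chi\ne0$, all nonzero numbers have the same indices $k\ne l$ and the same length $n=|\omega|$. By simplicity, all framing maps other than $x_k$ and $\xi_l$ vanish. So the representation is a $\Pi$-module generated by $x_k$ and cogenerated by $\xi_l$. It is graded, since $\xi_lz_\omega x_k=0$ for $|\omega|\ne n$. Conversely, a module as in (2) gives such an orbit, with $d=n+2$. Now apply Theorem \ref{thm:main}.
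\end{proof}

Case (1) never occurs if all the $\varpi_{i_k}$ are minuscule. It does occur in type $D_4$ with one framing at the central vertex, as soon as $\bv$ is at least the highest root. In type $A$ with all framings at one end vertex, only $n=0$ is possible in (2). This recovers the fact that a central quotient of $U(\mathfrak{gl}_n)$ has finite global dimension exactly when its central character is regular \cite{JS}.

\end{document}
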